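# A short proof of symplectic stability on manifolds with cylindrical ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry, Pelayo and Tang extended Moser's stability theorem to manifolds with cylindrical ends, for paths of symplectic forms of finite total log-variation. We give a short proof of their theorem that uses no Hodge theory and no decomposition of the ends. The radial speed of the Moser vector field depends only on the restriction of the chosen primitive to the cross-sections of the ends. These restrictions can all be prescribed at once, and the theorem then follows by integrating a differential inequality. The same proof works under a weaker growth hypothesis, which we show is sharp.

## 1. Introduction

A *symplectic isotopy* on a manifold $M$ is a smooth path $\omega_t$, $t\in[0,1]$, of cohomologous symplectic forms. It is a *strong isotopy* if there is a smooth path of diffeomorphisms $\varphi_t$ of $M$ with $\varphi_t^*\omega_t=\omega_0$.

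Throughout, $M$ is a Riemannian manifold with *cylindrical ends*. Thus $M$ is the union of a compact domain $K$ and a Riemannian product $N\times[1,\infty)$, attached along $N=\partial K$. The closed manifold $N$ may be disconnected. It is the boundary at infinity, written $\partial M$ in [CPT]. The second coordinate extends to a smooth function $r$ on $M$ with $r\le 1$ on $K$, and the sets $\{r\le c\}$ are compact.

We write $\|T\|_s$ for the supremum of the pointwise norm of a tensor $T$ over $\{r=s\}$. We use pointwise operator norms. The other usual conventions differ by dimensional constants, which affect none of the statements.

**Theorem A** (Curry–Pelayo–Tang [CPT, Main Theorem]). *Suppose $H^1(N;\mathbb R)=0$. Let $\omega_t$ be a symplectic isotopy on $M$ whose log-variation*
$$
L(t)=\sup_{s\ge1}\ s^{-1}\,\|\omega_t^{-1}\|_s\,\|\dot\omega_t\|_s
$$
*satisfies $\int_0^1L(t)\,dt<\infty$. Then $\omega_t$ is a strong isotopy.*

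### Previous work

Moser [Mo] proved that every symplectic isotopy on a closed manifold is strong. He chose primitives $\sigma_t$ of $\dot\omega_t$ and integrated the vector field $X_t$ defined by $\iota_{X_t}\omega_t=-\sigma_t$. On an open manifold, the problem is to choose $\sigma_t$ so that no trajectory escapes to infinity. Under convexity assumptions, stability results are given in [EG] and [CE, Proposition 11.8]. Theorem A requires no convexity.

The only proof of Theorem A that I know of is the original one. It has four parts:

1. A sup-norm bound for the Hodge primitive on $N$, obtained by constructing the Green kernel on forms.
2. A solution of $d\sigma=\beta$ with support conditions, using the weighted Hodge theory of Bueler and Prokhorenkov.
3. A gluing of primitives over infinitely many thin collars, which bounds $|X_t|$ on the collars but not in the gaps between them.
4. A choice of collar widths adapted to $\omega_t$, followed by a divergent-series argument for the lengths of trajectories.

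A remark in the introduction of [CPT] offers the inequality $\dot r\lesssim\|\omega_t^{-1}\|_r\|\dot\omega_t\|_r$ as the heuristic reason for the theorem. It also explains that the gaps make this heuristic awkward to formalize.

### What is new

We prove that inequality on the whole region $r\ge2$. To do so we estimate only $dr(X_t)$, and never $|X_t|$. If $Z_t$ is the Hamiltonian vector field of $r$, then
$$
dr(X_t)=\sigma_t(Z_t),\qquad\text{and $Z_t$ is tangent to the level sets of $r$.}
$$
We may therefore choose a small primitive on each level set separately. Doing so produces an uncontrolled $dr$-component in $\sigma_t$, but that component does not contribute to $dr(X_t)$.

This removes parts 2, 3 and 4. Part 1 is replaced by an elementary lemma, proved in §2, which also provides smooth dependence on $t$. The complete proof of Theorem A consists of §2 and §3. Section 4 records the stronger statement that the proof gives, together with examples showing sharpness.

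The individual tools are classical. Growth bounds for Moser vector fields appear in McDuff [Mc] and, recently, in [CG]. Confining a Moser flow by a proper Hamiltonian is familiar in the equivariant setting; see Deltour [D], who follows Karshon and Tolman. The lemma in §2 is known in substance: see [GLSW] and [AG, Theorem A.1] for families of primitives, and [S] and [CPT] for bounds. Our proof of it is a variant of Weil's patching argument [W]. We use no result from these papers.

Besides calculus on manifolds and the basic theory of ordinary differential equations, we use only **de Rham's theorem in degree one** [L, Chapter 18]: integration identifies $H^1_{\mathrm{dR}}(Y)$ with the dual of $H_1(Y;\mathbb R)$, where homology may be computed with smooth singular chains.

## 2. Choosing primitives

A family of forms is called *smooth* if it is jointly smooth in the point and the parameters. Paths and loops are piecewise smooth.

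**Lemma.** *On any manifold $Y$, one can assign to each exact $2$-form $\beta$ a primitive $R_Y\beta$ so that:*

*(a) $R_Y$ takes smooth families to smooth families;*

*(b) if $Y$ is closed and Riemannian, then $\sup|R_Y\beta|\le C\sup|\beta|$, with $C$ independent of $\beta$.*

*Proof.* Treating components separately, we may assume that $Y$ is connected. Fix the following data, independently of $\beta$:

- loops whose classes form a basis of $H_1(Y;\mathbb R)$;
- a locally finite cover by coordinate balls $B_i$, with a subordinate partition of unity $\rho_i$;
- a base point, and a path from it to the centre of each $B_i$.

By de Rham's theorem, we can subtract a closed form from any primitive of $\beta$ to obtain a primitive $\alpha$ with zero integral over each basis loop. Every loop $\ell$ is a real linear combination of basis loops plus the boundary of a real $2$-chain $S_\ell$, which does not depend on $\beta$. By Stokes' theorem,
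$$
\int_\ell\alpha=\int_{S_\ell}\beta. \tag{1}
$$

For $x\in B_i$, let $u_i(x)$ be the integral of $\alpha$ along the fixed path to the centre of $B_i$, followed by the straight segment to $x$. Put $a_i=\alpha-du_i$. In the coordinates of $B_i$, the homotopy formula of the Poincaré lemma reads
$$
(a_i)_x(v)=\int_0^1 s\,\beta_{sx}(x,v)\,ds. \tag{2}
$$
Define
$$
R_Y\beta=\alpha-d\Big(\sum_i\rho_iu_i\Big).
$$
This is a primitive of $\beta$. We now express it, near any point $p$, in terms of $\beta$ alone.

Let $I$ be the finite set of indices $i$ with $p\in\operatorname{supp}\rho_i$, and fix $k\in I$. Take a coordinate ball $V$ about $p$ that has compact closure in $\bigcap_{i\in I}B_i$ and misses the supports of the other $\rho_i$. Since $\sum\rho_i=1$ and $\sum d\rho_i=0$, on $V$ we have
$$
R_Y\beta=\sum_{i\in I}\big(\rho_i\,a_i-(u_i-u_k)\,d\rho_i\big). \tag{3}
$$
The number $u_i(p)-u_k(p)$ is the integral of $\alpha$ over a fixed loop $\ell_i$, and $d(u_i-u_k)=a_k-a_i$. So (1) gives
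$$
(u_i-u_k)(x)=\int_{S_{\ell_i}}\beta+\int_{[p,x]}(a_k-a_i),\qquad x\in V, \tag{4}
$$
where $[p,x]$ is the straight segment in $V$.

Formulas (2)–(4) express $R_Y\beta|_V$ through finitely many integrals of $\beta$ over compact domains, with smooth data independent of $\beta$. The auxiliary form $\alpha$ has dropped out. Differentiation under the integral sign proves (a). The same formulas give $\sup_V|R_Y\beta|\le C_V\sup_Y|\beta|$. If $Y$ is closed, finitely many such $V$ cover it, which proves (b). ∎

## 3. Proof of Theorem A

For $s>1$, let $j_s:N\to M$ be the inclusion $y\mapsto(y,s)$. Write $\|\cdot\|_N$ for the sup norm on $N$, and let $C$ be the constant of the Lemma for $Y=N$.

**Step 1: a primitive that is small on every cross-section.** By the Lemma,
$$
\tau_t=\frac{d}{dt}R_M(\omega_t-\omega_0)
$$
is a smooth family of $1$-forms on $M$ with $d\tau_t=\dot\omega_t$. The forms $j_s^*\tau_t$ and $R_N(j_s^*\dot\omega_t)$ are both primitives of $j_s^*\dot\omega_t$. Since $H^1(N;\mathbb R)=0$,
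$$
j_s^*\tau_t-R_N(j_s^*\dot\omega_t)=df_{t,s}
$$
for a unique function $f_{t,s}$ on $N$ that vanishes at a fixed base point in each component. The left side is a smooth family, and $f_{t,s}$ is obtained by integrating it along paths. Hence $f_{t,s}(y)$ is smooth in $(t,s,y)$.

Choose a smooth function $\chi(s)$ equal to $0$ for $s\le 3/2$ and to $1$ for $s\ge2$. Extend $F_t(y,s)=\chi(s)f_{t,s}(y)$ by zero to $M$, and put $\sigma_t=\tau_t-dF_t$. Then $d\sigma_t=\dot\omega_t$. For $s\ge2$ we have $j_s^*\sigma_t=R_N(j_s^*\dot\omega_t)$, and therefore
$$
\|j_s^*\sigma_t\|_N\le C\,\|j_s^*\dot\omega_t\|_N. \tag{5}
$$

**Step 2: the radial speed.** Define smooth time-dependent vector fields $X_t$ and $Z_t$ by
$$
\iota_{X_t}\omega_t=-\sigma_t,\qquad \iota_{Z_t}\omega_t=dr.
$$
Skew-symmetry of $\omega_t$ gives
$$
dr(Z_t)=\omega_t(Z_t,Z_t)=0,\qquad dr(X_t)=\omega_t(Z_t,X_t)=\sigma_t(Z_t).
$$
The first identity says that $Z_t$ is tangent to $\{r=s\}$, so the value of $\sigma_t(Z_t)$ there involves only $j_s^*\sigma_t$. By (5),
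$$
\|dr(X_t)\|_s\le C\,\|Z_t\|_s\,\|j_s^*\dot\omega_t\|_N\qquad(s\ge2). \tag{6}
$$
On the ends $|dr|=1$, so $\|Z_t\|_s\le\|\omega_t^{-1}\|_s$. Also $\|j_s^*\dot\omega_t\|_N\le\|\dot\omega_t\|_s$. Hence
$$
|dr(X_t)|\le C\,L(t)\,r\qquad\text{on }\{r\ge2\}. \tag{7}
$$

**Step 3: integration.** Let $\gamma$ be a maximal trajectory of $X_t$ with $\gamma(t_0)=x$, for any $t_0\in[0,1]$ and $x\in M$. The function $t\mapsto\log\max\{2,r(\gamma(t))\}$ is locally Lipschitz. By (7), its derivative has absolute value at most $CL(t)$ almost everywhere. Thus, both before and after time $t_0$,
$$
r(\gamma(t))\le\max\{2,r(x)\}\,\exp\Big(C\int_0^1L\Big).
$$
So $\gamma$ stays in a compact set, and is therefore defined on all of $[0,1]$.

Since $t_0$ and $x$ were arbitrary, the flow $\varphi_t$ of $X_t$ with $\varphi_0=\mathrm{id}$ is a smooth path of diffeomorphisms of $M$. By Cartan's formula,
$$
\frac{d}{dt}\varphi_t^*\omega_t=\varphi_t^*\big(\dot\omega_t+d\,\iota_{X_t}\omega_t\big)=\varphi_t^*(\dot\omega_t-d\sigma_t)=0.
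$$
Hence $\varphi_t^*\omega_t=\omega_0$. ∎

## 4. A stronger statement, and sharpness

Nothing in this section is needed for Theorem A. Inequality (6) was proved without any growth hypothesis, so it also gives the following result.

**Theorem B.** *Suppose $H^1(N;\mathbb R)=0$. Let $\omega_t$ be a symplectic isotopy on $M$, and define $Z_t$ by $\iota_{Z_t}\omega_t=dr$. Suppose there are $s_0\ge2$, an integrable function $\Lambda:[0,1]\to[0,\infty]$, and a continuous function $\psi>0$ with $\int_{s_0}^\infty ds/\psi(s)=\infty$, such that*
$$
\|Z_t\|_s\,\|j_s^*\dot\omega_t\|_N\le\Lambda(t)\,\psi(s)\qquad(s\ge s_0,\ t\in[0,1]).
$$
*Then $\omega_t$ is a strong isotopy.*

*Proof.* Put $G(s)=\int_{s_0}^{\max\{s_0,s\}}dv/\psi(v)$. By (6), along any trajectory $\gamma$ of $X_t$, the locally Lipschitz function $G(r(\gamma(t)))$ varies by at most $C\int_0^1\Lambda$. Since $G(s)\to\infty$ as $s\to\infty$, the trajectory stays in a compact set. Conclude as in Step 3. ∎

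General weights already occur in the collar criterion of [CPT, §3]. The main gain in Theorem B is that it involves only the single vector field $Z_t$ in place of $\omega_t^{-1}$, and only the tangential part of $\dot\omega_t$.

In the first two examples, $M=\mathbb R^{2n}$ with $n\ge2$. We write $r=|x|$ and use a metric equal to $dr^2+g_{S^{2n-1}}$ on $\{r\ge1\}$. Let
$$
\lambda=r^{-2}\sum_i(x_i\,dy_i-y_i\,dx_i)
$$
be the standard contact form of the sphere, pulled back to $\mathbb R^{2n}\setminus\{0\}$. Let $\xi$ be the Hopf vector field. Then $\lambda(\xi)=1$ and $\iota_\xi d\lambda=0$, and $|\xi|=1$ on the end.

**Example 1: Theorem B is strictly stronger than Theorem A.** Let $u$ be a nonconstant smooth function on $S^{2n-1}$ with $du(\xi)=0$. Let $\kappa(r)$ be smooth, zero near $0$, and equal to $e^r$ for $r\ge1$. Consider the exact forms
$$
\omega_t=d(r^2\lambda)+t\,\kappa(r)\,du\wedge dr.
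$$
The top-degree form $du\wedge(d\lambda)^{n-1}$ on the sphere vanishes, because its contraction with $\xi$ does. So $\omega_t^n=\omega_0^n$, and $\omega_t$ is a symplectic isotopy. Since $j_s^*\dot\omega_t=0$, Theorem B applies.

On the other hand, $Z_t=-\xi/(2r)$. Thus $\|\omega_t^{-1}\|_s\|\dot\omega_t\|_s\ge c\,e^s/s$ for some $c>0$, and $L(t)=\infty$ for every $t$.

**Example 2: the condition $\int^\infty ds/\psi=\infty$ is sharp.** Let $\psi\ge1$ be any continuous function with $\int_1^\infty ds/\psi<\infty$. Choose a smooth function $h$ with $h(r)=r^2$ near $0$, with $h'>0$ on $(0,\infty)$, and with $1/\psi\le h'\le2/\psi$ on $[1,\infty)$. Then $h$ is bounded, so
$$
\omega=d(h\lambda)=h'\,dr\wedge\lambda+h\,d\lambda
$$
is a symplectic form of finite volume on $\mathbb R^{2n}$.

On the end, the two summands act on $\operatorname{span}(\partial_r,\xi)$ and on its orthogonal complement, respectively. Hence $\|\omega\|_s=O(1)$ and $\|\omega^{-1}\|_s=O(1/h'+1/h)=O(\psi(s))$. The isotopy $\omega_t=(1+t)\omega$ therefore satisfies
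$$
\|\omega_t^{-1}\|_s\,\|\dot\omega_t\|_s=O(\psi(s))
$$
uniformly in $t$. It is not strong, because its total volume changes.

For instance, the weight $s$ in Theorem A can be replaced by $s(1+\log s)$, but not by $s(1+\log s)^{1+\varepsilon}$ for any $\varepsilon>0$.

**Example 3: the hypothesis $H^1(N;\mathbb R)=0$ cannot be dropped in any dimension.** Take the flat manifold $\mathbb R\times S^1\times T^{2n-2}$, with coordinates $(z,\theta)$ on the first two factors and $r=|z|$ on the ends. Let $\omega_T$ be a constant symplectic form on $T^{2n-2}$, and put
$$
\omega_t=\frac{1+t}{1+z^2}\,dz\wedge d\theta+\omega_T.
$$
Then $\omega_t-\omega_0=t\,d(\arctan z\,d\theta)$ is exact. The product $\|\omega_t^{-1}\|_s\|\dot\omega_t\|_s$ is uniformly bounded, so the total log-variation is finite. The volume is finite and proportional to $1+t$, so the isotopy is not strong.
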